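\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{On spectra of Cayley graphs of spinal and residually $p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite amenable residually $p$ group generated by two finite subgroups with trivial intersection. We show that the spectrum of the corresponding Cayley graph is a union of two intervals which depend only on the orders of the subgroups. This was known for spinal groups acting on the binary tree. It fails for residually finite groups in general.

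For spinal groups acting on the binary tree, we also decide which minimal sets of spinal generators give a connected spectrum. For Grigorchuk's groups $G_\omega$ we compute the spectrum of the Cayley graph for every $\omega$ and every such set. For the first Grigorchuk group, this answers a question of Grigorchuk, Nagnibeda and P\'erez: the spectrum consists of three intervals for $\{a,b,d\}$ and $\{a,c,d\}$, and of three intervals and two isolated points for $\{a,b,c\}$.
\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ with a finite symmetric generating set $S$, let $\spec(G,S)$ be the spectrum of the Markov operator $\frac1{|S|}\sum_{s\in S}s$ on $\ell^2(G)$. It contains $1$ exactly when $G$ is amenable \cite{Ke}. If $G$ is amenable and torsion-free, it is an interval, as a consequence of the Baum--Connes conjecture for amenable groups \cite{HK}. In the presence of torsion there may be gaps, even infinitely many \cite{GS}, and exact computations are rare.

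An important source of examples is the family of spinal groups $G_\omega$, $\omega\in\Omega_{d,m}$. They act on the $d$-regular rooted tree and are generated by two finite subgroups $A=\Z/d\Z$ and $B=(\Z/d\Z)^m$. Their spinal generating set is $S=(A\cup B)\setminus\{1\}$. The case $d=m=2$ is that of Grigorchuk's groups. For these groups, and for their amenable covers generated by $A$ and $B$, the spectrum was found by Dudko and Grigorchuk \cite{DG1,DG2}. Grigorchuk, Nagnibeda and P\'erez \cite[Theorem 1.1]{GNP} proved that, for $d=2$ and every $m\ge2$,
\begin{equation}\label{eq:GNP}
\spec(G_\omega,S)=[-2^{1-m},0]\cup[1-2^{1-m},1].
\end{equation}

In these works the lower bound for the spectrum comes from the Schreier graphs of the action on the tree, whose study began in \cite{BG}. But the spectrum of the Schreier graphs has measure zero for $d\ge3$, and also for many other generating sets when $d=2$ \cite{GLN,GLNS,GNP}. The case $d\ge3$ is left open in \cite{GNP}, and the spectrum of a Cayley graph for a minimal generating set is found there for two groups only. Section 7 of that paper asks for it in the case of the first Grigorchuk group. The recent work of Liu and He \cite{LH} allows arbitrary weights on the generators of this group, but it also concerns the action on the boundary of the tree.

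Our first result shows that (\ref{eq:GNP}) requires neither a tree nor self-similarity. For a finite subgroup $F$, put $P_F=\frac1{|F|}\sum_{g\in F}g$.

\begin{thm}\label{thm:two}
Let $G$ be an amenable group generated by finite subgroups $A$ and $B$. Suppose that, for some prime $p$, it maps onto finite $p$-groups of arbitrarily large order. Then, for $0<x\le y$,
\[
\spec(xP_A+yP_B)=[0,x]\cup[y,x+y].
\]
In particular, if $A\cap B=1$, $|A|\le|B|$ and $S=(A\cup B)\setminus\{1\}$, then
\begin{equation}\label{eq:two}
\spec(G,S)=\left[-\frac2{|S|},\frac{|A|-2}{|S|}\right]\cup\left[\frac{|B|-2}{|S|},1\right].
\end{equation}
\end{thm}

The theorem applies to all spinal groups with $d$ a prime power, and to groups outside this family such as the Gupta--Sidki groups. A short additional argument gives (\ref{eq:two}) for the remaining values of $d$ (Proposition~\ref{prop:alld}). Amenability is necessary by Kesten's theorem. The hypothesis on $p$-quotients cannot be replaced by residual finiteness, nor be imposed only on a subgroup of finite index (Example~\ref{ex:kagome}).

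Now let $d=2$. The minimal generating subsets of $S$ are the sets $T=\{a,b_1,\dots,b_m\}$, where $A=\langle a\rangle$ and $b_1,\dots,b_m$ is a basis of $B$. The letters $\omega_i$ of $\omega$ are epimorphisms $B\to A$, and we say that $\omega_i$ \emph{kills} $b$ if $\omega_i(b)=1$.

\begin{thm}\label{thm:min}
Let $m\ge2$, $\omega\in\Omega_{2,m}$, and let $T$ be as above. If $m$ is odd, or if every $\omega_i$ kills some $b_j$, then $\spec(G_\omega,T)=[-1,1]$. Otherwise the spectrum contains every $t$ with $\frac1{m+1}\le|t|\le1$, and it has gaps adjacent to $\pm\frac1{m+1}$.
\end{thm}

For $m=2$ we determine the whole spectrum. For a word $\tau=(\tau_1,\dots,\tau_{\ell-1})$ of positive numbers, let $J(\tau)$ be the adjacency matrix of the path on $2\ell$ vertices with edge weights $1,\tau_1,1,\dots,\tau_{\ell-1},1$, and let $\eps(\tau)$ be its least positive eigenvalue. We write $\eps_\ell(\theta)$ when all $\tau_j$ equal $\theta$, and $\eps_\ell=\eps_\ell(2)$. For instance, $\eps_2=\sqrt2-1$. For $L=2^r\ge2$ and a finite set $\Lambda\subset(1,\infty)$, put
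\[
\Xi_L(\Lambda)=[0,\eps_L(\min\Lambda)]\cup\{\eps(\tau)\mid\tau\in\Lambda^{\ell-1},\ 1\le\ell\le L\}.
\]
Define rational functions of $\lambda$ by
\begin{equation}\label{eq:alpha}
z_1=\lambda-\frac1\lambda,\qquad z_{j+1}=\lambda+\frac{z_j}{4-\lambda z_j},\qquad
\alpha_\pm(\lambda)=\frac{(\lambda\pm1)z_{L/2}-4}{2z_{L/2}-2(\lambda\pm1)}.
\end{equation}
We will see that $\alpha_\pm$ increases from $\pm\frac12$ to $1$ on $[0,\eps_L]$.

\begin{thm}\label{thm:grig}
Let $\omega\in\Omega_{2,2}$, $T=\{a,b_1,b_2\}$ and $k=b_1b_2$. Suppose that $\omega$ starts with $r\ge0$ letters which kill $k$, followed by a maximal run of $n\in\{1,2,\dots,\infty\}$ letters which do not. Then
\[
3\spec(G_\omega,T)=[-3,-1]\cup(-Z)\cup Z\cup[1,3],
\]
where $Z$ is given below. For $r\ge1$ we put $L=2^r$ and define $\lambda_\pm\in(0,\eps_L]$ by $\alpha_\pm(\lambda_\pm)=\cos(\pi/2^{n+1})$.
\begin{enumerate}
\item If $r=0$, then $Z=[0,\,2\cos(\pi/2^{n+2})-1]$.
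\item If $r\ge1$ and $n\ge2$, then $Z=[0,\lambda_-]\cup\{\eps_2,\dots,\eps_L\}$.
\item If $r\ge1$ and $n=1$, then $Z=Z_0\cup[\lambda_+,\lambda_-]\cup\{\eps_2,\dots,\eps_L\}$. Here, writing $\alpha_\pm(\lambda)=\mu\pm x$, the set $Z_0$ consists of the $\lambda\in[0,\lambda_+)$ with $\mu/x\in\Xi_L\bigl(\{\frac1{\sqrt2x},\frac1x\}\bigr)$.
\end{enumerate}
\end{thm}

The set $Z_0$ is semialgebraic, so the spectrum is always a finite union of intervals and points. For the first Grigorchuk group the letters of $\omega$ kill $d,c,b,d,c,b,\dots$ in turn. Its three minimal generating sets correspond to $(r,n)=(0,1)$, $(0,2)$ and $(1,2)$.

\begin{cor}
For the first Grigorchuk group, the set $Z$ is
\[
\begin{array}{ll}
{[0,\,2\cos\frac\pi8-1]}&\text{for }T=\{a,b,d\},\\[3pt]
{[0,\,2\cos\frac\pi{16}-1]}&\text{for }T=\{a,c,d\},\\[3pt]
{[0,\lambda_-]\cup\{\sqrt2-1\}}&\text{for }T=\{a,b,c\},
\end{array}
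\]
where $\lambda_-\approx0.4018$ is the root in $(0,1)$ of $\frac{2\lambda}{1-\lambda}-\frac{1-\lambda^2}2=\cos\frac\pi8$.
\end{cor}

For all three sets, the spectrum of the boundary Schreier graphs is a Cantor set \cite{GNP}. We do not determine the central part of the spectrum in the second case of Theorem~\ref{thm:min} when $m\ge4$, and we do not study spectral measures.

The main tool is a congruence modulo $p$ for the ranks of a projection in $C^*(G)$. It shows that a point lies in the spectrum without producing approximate eigenfunctions. For Theorem~\ref{thm:grig} we combine it with the Schur complement method of \cite{BG}, applied to representations induced from tensor products, and with a decomposition into finite paths of the kind used for lamplighter groups in \cite{DS,LNW}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:cong} proves the congruence. Theorems~\ref{thm:two} and~\ref{thm:min} are proved in Sections~\ref{sec:two} and~\ref{sec:min}. Sections~\ref{sec:bands} and~\ref{sec:isolated} treat the cases $r=0$ and $r\ge1$ of Theorem~\ref{thm:grig}.

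\section{Preliminaries}\label{sec:prelim}

All our groups are countable and amenable, and all representations are unitary. The spectrum of $h\in C^*(G)$ is therefore its spectrum on $\ell^2(G)$, and it contains $\spec\pi(h)$ for every representation $\pi$. A \emph{character} is a one-dimensional representation. Twisting by a character $\chi$, that is, the map $g\mapsto\chi(g)g$, is an automorphism of $C^*(G)$. A \emph{symmetry} is a self-adjoint unitary operator.

\begin{dfn}(\textbf{Spinal groups})
Let $d\ge2$, $m\ge1$, $A=\langle a\rangle=\Z/d\Z$ and $B=(\Z/d\Z)^m$. Let $\Omega_{d,m}$ be the set of sequences $\omega=\omega_0\omega_1\dots$ of epimorphisms $B\to A$ in which every tail has trivial common kernel, and let $\sigma$ be the shift. The group $G_\omega=\langle A,B\rangle$ acts on the $d$-regular rooted tree as follows. The element $a$ rotates the $d$ subtrees at the root. An element $b\in B$ fixes the first level and has sections $(\omega_0(b),1,\dots,1,b)\in G_{\sigma\omega}^d$.
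\end{dfn}

These groups are level-transitive and amenable \cite{JNS}. They lie in the iterated wreath product of copies of $\Z/d\Z$, so they are residually $p$ when $d$ is a power of $p$. Adding the rotations at all vertices of one level gives a homomorphism to $\Z/d\Z$. Together these homomorphisms show that the abelianization of $G_\omega$ is $A\times B$. We extend characters of $B$ to $G_\omega$ by making them trivial on $A$. For $d=2$ we also regard the $\omega_i$ as characters of $B$.

\begin{dfn}(\textbf{Product of representations})
Let $d=2$, and let $\pi_0,\pi_1$ be representations of $G_{\sigma\omega}$. Inducing their exterior tensor product from the stabilizer of the first level gives a representation $\pi_0*\pi_1$ of $G_\omega$. It acts on two copies of the tensor product. The element $a$ exchanges the copies, and $b\in B$ acts by
\[
\bigl(\pi_0(\omega_0(b))\otimes\pi_1(b)\bigr)\oplus\bigl(\pi_0(b)\otimes\pi_1(\omega_0(b))\bigr).
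\]
If $\pi_0$ and $\pi_1$ contain the regular representation, then so does $\pi_0*\pi_1$.
\end{dfn}

Recall that a block operator with an invertible diagonal block is invertible if and only if the corresponding Schur complement is.

\begin{lem}\label{lem:schur}
\begin{enumerate}
\item Let $R$ be invertible, let $E$ be a projection, and let $\beta=E\beta E$ be invertible on $\ran E$. Then $R+\beta$ is invertible if and only if $\beta^{-1}+ER^{-1}E$ is invertible on $\ran E$.
\item Let $R,R'$ be self-adjoint, and let $g$ be a real M\"obius map with no pole on their spectra. Then $R-R'$ is invertible if and only if $g(R)-g(R')$ is.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), compare the two Schur complements of $\left(\begin{smallmatrix}R&E\\E&-\beta^{-1}\end{smallmatrix}\right)$. For (2), use $(R-t)^{-1}-(R'-t)^{-1}=(R-t)^{-1}(R'-R)(R'-t)^{-1}$.
\end{proof}

\section{Ranks of projections}\label{sec:cong}

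For a projection $e\in C^*(G)$ and a finite-dimensional representation $\pi$, let $N_e(\pi)$ be the rank of $\pi(e)$. We extend $N_e$ additively to virtual representations. The next lemma is a consequence of the Baum--Connes conjecture of a familiar kind (compare \cite{Lu}). We prove it by Segal's localization argument \cite{Se}.

\begin{lem}\label{lem:finite}
Let $G$ be amenable and let $e\in C^*(G)$ be a projection. There is a finite set $\Phi\subset G$ such that $N_e(\pi)=N_e(\pi')$ for any two finite-dimensional representations with finite image whose traces agree on $\Phi$.
\end{lem}
\begin{proof}
Higson and Kasparov \cite{HK} proved that the Baum--Connes assembly map $\mu_G$ of a countable amenable group is an isomorphism. Hence $[e]=\mu_G(y)$ for some $y\in KK^G_0(C_0(V),\C)$, where $V$ is a proper simplicial $G$-complex with finitely many orbits of simplices. We refer to \cite{BCH,Ka} for the standard properties of $\mu_G$ and $KK^G$ used below. After subdivision, the stabilizer of each simplex fixes it pointwise. Let $\Phi$ be the union of the stabilizers of a set of representatives of the orbits.

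A virtual representation $u$ defines an element of $KK^G(\C,\C)$, and so acts on $KK^G_*(\,\cdot\,,\C)$ by the Kasparov product on the right. The map $\mu_G$ is descent followed by multiplication on the left by a fixed class. Descent is multiplicative, and it sends $\pi$ to the class of the homomorphism $g\mapsto\pi(g)\otimes g$. Therefore the trivial representation maps $\mu_G(y\cdot u)$ to $N_e(u)\in\Z$.

Take $u=\pi-\pi'$. Its restriction to every stabilizer $F$ is zero, so it acts by zero on
\[
KK^G_*(C_0(G/F\times\R^i),\C)\cong KK^F_{*+i}(\C,\C).
\]
The exact sequences of the skeleta of $V$ commute with the action of $u$. Thus $y\cdot u^n=0$ for $n=\dim V+1$. Finally, $u$ lies in the representation ring of a finite quotient of $G$, and over $\mathbb Q$ this ring is a product of fields. So $cu=u^nv$ for some virtual representation $v$ and some integer $c\ne0$. It follows that $cN_e(u)=0$.
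\end{proof}

We combine this with a count of dimensions modulo $p$. A similar count is used in \cite{GJK} for representation zeta functions.

\begin{prop}\label{prop:cong}
Let $G$ be an amenable group with finite abelianization which maps onto finite $p$-groups of arbitrarily large order. Let $h\in C^*(G)$ be self-adjoint and $\lambda\in\R\setminus\spec(h)$. Then the number of characters $\chi$ of $p$-power order with $\chi(h)>\lambda$ is divisible by $p$.
\end{prop}
\begin{proof}
The spectral projection $e$ of $h$ for $(\lambda,\infty)$ lies in $C^*(G)$. Let $\Phi$ be given by Lemma~\ref{lem:finite}. Choose a strictly decreasing sequence of normal subgroups $H_i$ of $p$-power index on which all characters of $p$-power order are trivial. For large $i$ we have $H_i\cap\Phi=H_{i+1}\cap\Phi$. Then $\ell^2(G/H_{i+1})$ has the same traces on $\Phi$ as the sum of $[H_i:H_{i+1}]$ copies of $\ell^2(G/H_i)$. Hence $p$ divides
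\[
N_e(\ell^2(G/H_{i+1}))=\sum_\pi\dim\pi\cdot N_e(\pi),
\]
where $\pi$ runs over the irreducible representations of the $p$-group $G/H_{i+1}$. Each $\dim\pi$ is a power of $p$, so only the characters contribute modulo $p$.
\end{proof}

\section{Spectra of groups generated by two finite subgroups}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $h=xP_A+yP_B$, and let $\Sigma\subset[0,1]$ be the spectrum of $P_BP_AP_B$ on $\ran P_B$. For $\lambda\ne0,x$ we have $(\lambda-xP_A)^{-1}=\frac1\lambda\bigl(1+\frac{x}{\lambda-x}P_A\bigr)$, so Lemma~\ref{lem:schur}(1) gives
\begin{equation}\label{eq:gamma}
\lambda\in\spec(h)\iff\gamma(\lambda):=\frac{(\lambda-x)(\lambda-y)}{xy}\in\Sigma.
\end{equation}
The abelianization of $G$ is finite. A nontrivial character $\chi$ vanishes on $P_A$ or on $P_B$, so $\chi(h)\le y$. For $y<\lambda<x+y$, therefore, only the trivial character satisfies $\chi(h)>\lambda$. By Proposition~\ref{prop:cong}, $\lambda\in\spec(h)$.

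Since $\gamma$ maps $(y,x+y)$ onto $(0,1)$, we get $\Sigma=[0,1]$. Hence $\spec(h)=\gamma^{-1}([0,1])=[0,x]\cup[y,x+y]$. Formula (\ref{eq:two}) follows from $\sum_{s\in S}s=|A|P_A+|B|P_B-2$.
\end{proof}

\begin{ex}\label{ex:kagome}
Let $G$ be the reflection group of the Euclidean triangle with angles $\frac\pi2,\frac\pi3,\frac\pi6$. It is virtually $\Z^2$. Let $A=\langle a\rangle$ be generated by the reflection in the hypotenuse, and $B=(\Z/2\Z)^2$ by the reflections in the legs, so that $A$ and $B$ are the same as for Grigorchuk's groups. On $\ran P_B$, the operator $P_BaP_B$ is the Markov operator of the kagome lattice. Every edge of this lattice lies in exactly one triangle, so the operator is at least $-\frac12$. Thus $\Sigma\subset[\frac14,1]$, and by (\ref{eq:gamma}) the set $\spec(G,S)$ misses $(\frac12,\frac{1+\sqrt3}4)$.
\end{ex}

\begin{prop}\label{prop:alld}
Formula (\ref{eq:two}) holds for $G_\omega$, for all $d\ge2$, $m\ge1$ and $\omega\in\Omega_{d,m}$.
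\end{prop}
\begin{proof}
Let $\Sigma'$ be the intersection over all $\omega$ of the spectra of $P_AP_BP_A$ on $\ran P_A$. It is closed and contains $1$. The equivalence (\ref{eq:gamma}) also holds with $A$ and $B$ exchanged, so it suffices to show that $\Sigma'=[0,1]$.

Induce a tensor product $\pi_0\otimes\dots\otimes\pi_{d-1}$ of representations of $G_{\sigma\omega}$ from the stabilizer of the first level. Then $\ran P_A$ is identified with the tensor product, and $P_AP_BP_A$ with
\[
\frac1d\sum_{i\in\Z/d\Z}\frac1{|B|}\sum_{b\in B}\pi_i(\omega_0(b))\,\pi_{i-1}(b).
\]
Let $\pi_0$ be regular, $\pi_{d-1}$ trivial, and $\pi_1,\dots,\pi_{d-2}$ characters of $B$, of which $j-1$ are trivial. The operator becomes $(P_A+P_B+j-1)/d$ on $\ell^2(G_{\sigma\omega})$. If $t\in\Sigma'$, then $1\pm\sqrt t\in\spec(P_A+P_B)$, by (\ref{eq:gamma}) for $0<t<1$ and by evaluating at characters for $t=0,1$. Hence $\Sigma'$ is invariant under the maps $t\mapsto(j\pm\sqrt t)/d$, $1\le j\le d-1$.

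The images of $[0,1]$ under these maps cover $[0,1]$. Since $(j\pm\sqrt t)(d-j\mp\sqrt t)\ge1-t$, each map is $\frac12$-Lipschitz for the metric $dt/\sqrt{t(1-t)}$, which has finite diameter. So $\Sigma'$ is dense in $[0,1]$.
\end{proof}

\section{Minimal generating sets}\label{sec:min}

From now on $d=2$. Put $\beta=b_1+\dots+b_m$ and $\Delta=a+\beta$, so that $\spec(\Delta)=(m+1)\spec(G_\omega,T)$. This set is symmetric about $0$, by twisting. For a character $\psi$ of $B$, let $|\psi|$ be the number of $b_j$ with $\psi(b_j)=-1$; then $\psi(\beta)=m-2|\psi|$. In the $\mathbb F_2$-vector space with basis $[0],\dots,[m]$, let $W_i$ be the span of the vectors $[\,|\psi|\,]+[\,|\psi\omega_i|\,]$.

\begin{lem}\label{lem:W}
If $[j]$ occurs in some $u\in\bigcap_iW_i$, then $[m-2j-1,m-2j+1]\subset\spec(\Delta)$.
\end{lem}
\begin{proof}
Take characters $\psi_0,\dots,\psi_{n-1}$ of $B$ and a character $\chi$ of $G_{\sigma^n\omega}$. The representation $\pi_\chi=\psi_0*(\psi_1*\cdots(\psi_{n-1}*\chi))$ acts on $\ell^2(\{0,1\}^n)$. In it $a$ permutes the basis as on the tree. An element $b\in B$ sends $\delta_w$ to $\psi_i(b)\delta_{bw}$ if $w$ begins with $1^i0$, $i\le n-2$. It acts by $\chi(b)$ at $1^n$, and by $\psi_{n-1}(b)\chi(\omega_{n-1}(b))$ at $1^{n-1}0$.

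The Schreier graph of level $n$ is a path with ends $1^n$ and $1^{n-1}0$, so $\pi_\chi(\Delta)$ is tridiagonal. Let $M_n(i,i')$ be this matrix with its two end entries replaced by $m-2i$ and $m-2i'$. It depends on $\psi_0,\dots,\psi_{n-2}$. Fix $\lambda\notin\spec(\Delta)$, and let $N_n(i,i')$ be the number of eigenvalues of $M_n(i,i')$ above $\lambda$.

Changing the last letter reflects the path, so $N_n$ is symmetric. The reflection commutes with $M_{n+1}(i,i)$, and the decomposition into even and odd functions gives
\begin{equation}\label{eq:fold}
N_{n+1}(i,i)=N_n(i,|\psi_{n-1}|)+N_n(i,|\psi_{n-1}\omega_{n-1}|).
\end{equation}
Regard $N_n$ as a symmetric bilinear form over $\mathbb F_2$. Then $N_n(u,u)$ is the sum of $N_n(i,i)$ over the $[i]$ occurring in $u$. Since $u\in W_{n-1}$, equation (\ref{eq:fold}) expresses $N_n(u,u)$ as a sum of values $N_{n+1}(u,u)$, taken over suitable choices of $\psi_{n-1}$.

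We claim that $N_n(u,u)=0$ for large $n$ and all choices. Let $\Phi$ be given by Lemma~\ref{lem:finite} for the spectral projection of $\Delta$ for $(\lambda,\infty)$. An element of $S$-length $\ell$ has sections of length at most $(\ell+1)/2$. So for large $n$, all sections of elements of $\Phi$ at level $n$ lie in $A\cup B$. Write $\chi=(\pm,\psi)$ according to its restrictions to $A$ and $B$. The functions $(+,\psi)+(-,\psi')$ and $(-,\psi)+(+,\psi')$ agree on $A\cup B$. The trace of $\pi_\chi(g)$ is a combination of the values of $\chi$ on the sections of $g$, with coefficients independent of $\chi$. Lemma~\ref{lem:finite} therefore gives
\[
N_n\bigl([\,|\psi|\,]+[\,|\psi'|\,],\ [\,|\psi_{n-1}|\,]+[\,|\psi_{n-1}\omega_{n-1}|\,]\bigr)=0
\]
for all $\psi,\psi',\psi_{n-1}$. The claim follows, since $u\in W_{n-1}$.

By descending induction, $N_1(u,u)=0$. The eigenvalues of $M_1(i,i)$ are $m-2i\pm1$. If $|\lambda-(m-2j)|<1$, then $N_1(i,i)$ would be odd for $i=j$ only, giving $N_1(u,u)=1$.
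\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $\omega^*$ be the character which kills no $b_j$. If $\omega_i=\omega^*$, then $W_i$ contains all vectors $[j]+[m-j]$.

If $\omega_i\ne\omega^*$, then $W_i$ contains all vectors $[j]+[j+2]$, $0\le j\le m-2$. To see this, choose two generators $b_s,b_t$, exactly one of which is killed by $\omega_i$. Choose $\psi$ trivial on both, with $|\psi|=j$, and let $\psi'$ differ from $\psi$ exactly on these two generators. Then $|\psi'|=j+2$ and $|\psi\omega_i|=|\psi'\omega_i|$.

We can now apply Lemma~\ref{lem:W} with the following vectors.
\begin{itemize}
\item For $m$ odd, take $u=[j]+[m-j]+[j']+[m-j']$ with $j'\ne j,m-j$.
\item For $m$ even and $j\ne m/2$, take $u=[j]+[m-j]$.
\item For $j=m/2$, when $\omega^*$ does not occur in $\omega$, take $u=[j]+[j+2]$ if $m\ge4$, and $u=[0]+[1]$ if $m=2$.
\end{itemize}

It remains to find the gaps when $m$ is even and $\omega_n=\omega^*$ for some $n$. Let $Q$ be the support projection of $\beta$, and let $X=QaQ$. For $0<\lambda<1$ we have $(a-\lambda)^{-1}=(a+\lambda)/(1-\lambda^2)$. By Lemma~\ref{lem:schur}(1),
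\begin{equation}\label{eq:BS}
\Delta-\lambda\text{ is invertible}\iff X+\lambda+(1-\lambda^2)\beta^{-1}\text{ is invertible on }\ran Q.
\end{equation}
Multiplying a character by $\omega^*$ changes the sign of its value on $\beta$. Hence $Q\in\C[K]$, where $K=\ker\omega^*$. The group $\langle a,K\rangle$ is finite, because its sections at level $n$ lie in the subgroup $\langle a,K\rangle=K\wr A$ of $G_{\sigma^n\omega}$. So $X$ has finite spectrum, contained in $[-1,1]$. For $\lambda$ close to $1$, the distance from $-\lambda$ to this spectrum is at least $1-\lambda>(1-\lambda^2)/2$. Since $\|\beta^{-1}\|\le\frac12$, the operator in (\ref{eq:BS}) is invertible.
\end{proof}

\section{Spectra of Grigorchuk's groups}\label{sec:bands}

Let $m=2$ and $k=b_1b_2$. Then $Q=(1+k)/2$ and $\Delta=a+2cQ$, where $c$ is either of $b_1,b_2$. We regard $X=QaQ$ and the symmetry $C=cQ$ as operators on $\ran Q$. Put
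\[
\Theta_n=\{\cos(\pi j/2^{n+1})\mid j\in\Z\}.
\]
We write $P=(1+a)/2$, and use primes for operators associated with $G_{\sigma\omega}$.

\begin{lem}\label{lem:eigen}
Suppose that none of $\omega_0,\dots,\omega_{n-1}$ kills $k$, where $n\ge0$. For each $t\in\Theta_n$, some representation of $G_\omega$ has a nonzero $B$-invariant vector $\xi$ with $X\xi=t\xi$. If $\omega_n$ kills $k$, then $\spec(X)=\Theta_n$.
\end{lem}
\begin{proof}
For $t=\pm1$, use a character. For $t=0$, use the first basis vector of $\psi*1$, where $\psi(k)=-1$. This covers $n=0$. If $n\ge1$ and $t\ne0$, then $2t^2-1\in\Theta_{n-1}$. By induction there is a corresponding vector $\xi'$ in a representation $\pi$ of $G_{\sigma\omega}$. Since $Q'PQ'=(1+X')/2$, the vector $t\xi'\oplus P\xi'$ of $1*\pi$ has the required properties.

The sections of $(ak)^2$ are $(k,k)$ if $\omega_0$ kills $k$, and $ak$, $ka$ otherwise. So if $\omega_n$ kills $k$, then $ak$ has order $2^{n+2}$. The last assertion follows, as $X$ is the restriction of $(ak+ka)/2$ to $\ran Q$.
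\end{proof}

For a pair $\alpha=(\alpha_+,\alpha_-)\in\R^2$ and a symmetry $s$, put $\alpha(s)=\alpha_+\frac{1+s}2+\alpha_-\frac{1-s}2$. Let $\Theta\subset\R$ be a finite set with at least two elements. We say that $\alpha$ \emph{splits} $\Theta$ if the closed interval with endpoints $\alpha_\pm$ meets $\Theta$ and the open interval does not contain $\Theta$. The set of such pairs is the closure of its interior. Non-invertibility is a closed condition, so in proving it for splitting pairs we may discard finitely many lines in $\R^2$.

\begin{prop}\label{prop:split}
Suppose that none of $\omega_0,\dots,\omega_{n-1}$ kills $k$, where $n\ge1$. If $\alpha$ splits $\Theta_n$, then $X-\alpha(C)$ is not invertible.
\end{prop}
\begin{proof}
Call $\alpha$ \emph{singular} for $\omega$ if $X-\alpha(C)$ is not invertible. By twisting, this is preserved by exchanging $\alpha_\pm$ and by changing both signs. So we may take $\alpha=(u,v)$ with $v<u$ and $u,v\notin\Theta_n$.

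If exactly one of $\pm1$ lies between $v$ and $u$, then $\alpha$ is singular for every $\omega$. Indeed, $X-\alpha(C)-(1-Q)$ is then positive on an odd number of characters, and Proposition~\ref{prop:cong} applies. So we may assume $-1<v<u<1$.

Choose $c$ to be the generator killed by $\omega_0$, and let $\pi$ be the regular representation of $G_{\sigma\omega}$. In $1*\pi$, the range of $Q$ is $\ran Q'\oplus\ran P$, and
\[
X-\alpha(C)=\begin{pmatrix}-\alpha(C')&Q'P\\PQ'&-u\end{pmatrix}.
\]
The Schur complement is $\frac1{2u}(X'-\alpha'(C'))$, where $\alpha'=(2u^2-1,2uv-1)$. Using $\psi*\pi$ with $\psi(k)=1$ and $\psi(c)=-1$, we get in the same way the pair $\alpha''=(2uv-1,2v^2-1)$. Thus $\alpha$ is singular for $\omega$ as soon as $\alpha'$ or $\alpha''$ is singular for $\sigma\omega$.

If $v<0<u$, then $2uv-1<-1<2u^2-1<1$, so $\alpha'$ is singular. Otherwise we may assume $0<v<t<u<1$ with $t\in\Theta_n$. Then $2t^2-1\in\Theta_{n-1}$ lies between $2v^2-1$ and $2u^2-1$, so $\alpha'$ or $\alpha''$ splits $\Theta_{n-1}$. By induction, only the case $n=1$, $t=1/\sqrt2$ is left.

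Here we use a two-dimensional first factor. With $\psi$ as above, let $\pi_0$ be the representation $\psi*1$ of $G_{\sigma\omega}$. In it $k$ is trivial, and there is an orthonormal basis $e_\pm$ with $ae_\pm=\pm e_\pm$ and $ce_\pm=e_\mp$. Consider $\pi_0*\pi$. In the first copy, $\ran Q$ is the image of the isometry
\[
\xi\mapsto e_+\otimes Q'\xi+e_-\otimes(1-Q')\xi=\tfrac12(e_++e_-)\otimes\xi+\tfrac12(e_+-e_-)\otimes k\xi,
\]
and $C$ corresponds to $\pi(c)$. In the second copy, $\ran Q$ is $\C^2\otimes\ran P$, and $C$ is $\pi_0(c)\otimes1$. Eliminating the second copy from $X-\alpha(C)$ leaves the operator
\[
h=\frac{P}{2u}+\frac{kPk}{2v}-\alpha(c)\quad\text{on }\ell^2(G_{\sigma\omega}).
\]

This is an element of $\C[H]$, where $H=\langle a,kak,c\rangle$ has index $2$ in $G_{\sigma\omega}$. The group $H$ is infinite, amenable and residually $2$. All eight choices of signs on its three generators define characters. Four come from $G_{\sigma\omega}$, and a fifth occurs in $\psi'*1$, where $\psi'(k)=-1$ and $\psi'(c)=1$, since there $kak=-a$. The values of these characters on $h$ are
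\[
\frac{i}{2u}+\frac{j}{2v}-w,\qquad i,j\in\{0,1\},\quad w\in\{u,v\}.
\]
Both values with $i=j=0$ are negative, and both with $i=j=1$ are positive. Next, $\frac1{2u}-u<0<\frac1{2v}-v$. The remaining two values have the sign of $1-2uv$. So the number of positive values is odd, and $h$ is not invertible by Proposition~\ref{prop:cong} applied to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grig}(1)]
Theorem~\ref{thm:min} settles the case $n=\infty$, and it shows that $\pm[1,3]\subset\spec(\Delta)$ for all $r$ and $n$. Let $r=0$, $n<\infty$ and $0<\lambda<1$. By (\ref{eq:BS}) and twisting, $\lambda\in\spec(\Delta)$ if and only if $X-\lambda-\frac{1-\lambda^2}2C$ is not invertible. This happens exactly when the interval
\[
[v,u]=\left[\lambda-\tfrac{1-\lambda^2}2,\ \lambda+\tfrac{1-\lambda^2}2\right]\subset(-1,1)
\]
meets $\Theta_n$. One direction is Proposition~\ref{prop:split}, and the other follows from $\spec(X)=\Theta_n$ by a Neumann series.

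Write $\lambda=2\cos\varphi-1$ with $0<\varphi<\pi/3$. Then $v=\cos2\varphi$ and $u=1-2(1-\cos\varphi)^2\ge\cos\varphi$. If $\varphi<\pi/2^{n+2}$, the interval misses $\Theta_n$. Otherwise $[\varphi,2\varphi]$ contains some $\pi/2^j$ with $1\le j\le n+1$, and the interval meets $\Theta_n$.
\end{proof}

\section{Finite paths and isolated eigenvalues}\label{sec:isolated}

A \emph{triple} $(s,c,Y)$ consists of two symmetries and an operator $Y\ge0$ commuting with $c$. We put $U=cY$. The \emph{square} of the triple acts on two copies of the tensor square of the space, and is given by
\[
\tilde s=\text{the exchange of the copies},\qquad\tilde c=(s\otimes c)\oplus(c\otimes s),\qquad\tilde Y=(1\otimes Y)\oplus(Y\otimes1).
\]
Note that $\tilde U=(s\otimes U)\oplus(U\otimes s)$, so we may also speak of the square of $(s,U)$. If $\omega_0$ kills $k$, the triple $(a,c,2Q)$ in $\pi*\pi$ is the square of the triple $(a,c,2Q)$ in $\pi$.

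Put $Y_i=(sc)^iY(sc)^{-i}$ for $i\in\Z$, and let $Q_i$ be the support projection of $Y_i$. Then $cY_ic=Y_{-i}$ and $sY_is=Y_{1-i}$. Since $(\tilde s\tilde c)^2=(cs\otimes sc)\oplus(sc\otimes cs)$, we have
\begin{equation}\label{eq:Y}
\tilde Y_{2i}=(1\otimes Y_i)\oplus(Y_i\otimes1),\qquad\tilde Y_{1-2i}=(Y_i\otimes1)\oplus(1\otimes Y_i).
\end{equation}
So after $r\ge1$ squarings, $Y_i$ and $Y_j$ commute whenever $|i-j|<L=2^r$. In that case we put $h=L/2$ and $e=Q_{1-h}\cdots Q_h$.

\begin{lem}\label{lem:paths}
Let $\Lambda\subset(1,\infty)$ be finite, with minimum $\theta$. Start from a triple with $\spec(Y)=\{0\}\cup\Lambda$ which has, for each $y\in\spec(Y)$, a joint eigenvector with eigenvalues $(1,1,y)$. Let $(s,c,Y)$ be the result of squaring it $r\ge1$ times.
\begin{enumerate}
\item If $\tau\in\Lambda^{\ell-1}$ and $1\le\ell\le L$, then $\eps(\tau)$ or $-\eps(\tau)$ is an eigenvalue of $s+U$.
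\item We have $\spec(s+U)\cap(0,\theta-1)\subset\Xi_L(\Lambda)$.
\item Let $\Lambda=\{2\}$, $0<\lambda<\eps_L$ and $\lambda\notin\{\eps_2,\dots,\eps_L\}$, and let $\alpha$ be the pair (\ref{eq:alpha}). Then $s+U-\lambda$ is invertible if and only if $ece-\alpha(-s)$ is invertible on $\ran e$.
\end{enumerate}
\end{lem}
\begin{proof}
The spectrum of $J(\tau)$ is symmetric and $\det J(\tau)=\pm1$. In particular $\eps_\ell<1$ for $\ell\ge2$. By Weyl's inequality, $J(\tau)$ has at most two eigenvalues in $(1-\theta,\theta-1)$. So its only possible eigenvalue in $(0,\theta-1)$ is $\eps(\tau)$.

Suppose that $\xi\ne0$ satisfies $Y_0\xi=Y_\ell\xi=0$ and $Y_i\xi=\tau_i\xi$ for $0<i<\ell$. Send the basis of $\C^{2\ell}$ to the vectors
\begin{equation}\label{eq:chain}
\xi,\ s\xi,\ cs\xi,\ scs\xi,\ \dots
\end{equation}
This map intertwines the part of $J(\tau)$ formed by the edges of weight $1$ with $s$, and the part formed by the other edges with $U$. Its kernel is thus invariant under the projection onto the null space of the second part, which is spanned by the two end vertices. The eigenvectors for $\pm\eps(\tau)$ differ by alternating signs and do not vanish at the first vertex. If both lay in the kernel, so would the first basis vector. Hence one of $\pm\eps(\tau)$ is an eigenvalue of $s+U$.

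By (\ref{eq:Y}) and induction, every $L$-periodic sequence in $\{0\}\cup\Lambda$ is the sequence of eigenvalues of the $Y_i$ on some joint eigenvector. This supplies $\xi$ and proves (1).

For (2) and (3), consider the following products of commuting projections:
\begin{align*}
\Pi_{i,j}&=(1-Q_i)Q_{i+1}\cdots Q_{j-1}(1-Q_j),&&i\le0<j,\quad j-i<L,\\
\Pi_{i,*}&=(1-Q_i)Q_{i+1}\cdots Q_{i+L-1},&&-h<i\le0,\\
\Pi_{*,j}&=Q_{j-L+1}\cdots Q_{j-1}(1-Q_j),&&0<j\le h.
\end{align*}
Together with $e$ they sum to $1$. To see this, diagonalize $Q_{1-h},\dots,Q_h$, and record the largest $i\le0$ and the smallest $j>0$ at which they vanish. If only $i$ exists, use
\[
(1-Q_i)Q_{i+1}\cdots Q_h=\Pi_{i,*}+\sum_{h<j<i+L}\Pi_{i,j},
\]
and argue symmetrically if only $j$ exists.

The sum of the ranges of the $\Pi_{i,j}$ with $j-i=\ell$ is spanned by the chains (\ref{eq:chain}) with $\xi\in\ran\Pi_{0,\ell}$. So it is invariant, and the spectrum of $s+U$ on it is contained in the union of the spectra of the $J(\tau)$, $\tau\in\Lambda^{\ell-1}$.

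The projections with a star are linked in a row,
\[
\Pi_{0,*}\overset{s}{\longleftrightarrow}\Pi_{*,1}\overset{U}{\longleftrightarrow}\Pi_{-1,*}\overset{s}{\longleftrightarrow}\cdots\overset{U}{\longleftrightarrow}\Pi_{1-h,*}\overset{s}{\longleftrightarrow}\Pi_{*,h}.
\]
Moreover $U\Pi_{0,*}=0$, the operator $s$ commutes with $e$, and $c$ and $Y$ commute with $E=e+\Pi_{*,h}=Q_{1-h}\cdots Q_{h-1}$. Use $s$ and $c$ to identify all spaces in the row with the first. The links become $1,Y_1,1,\dots,Y_{h-1},1$, and these commute, with joint eigenvalues $\tau\in\Lambda^{h-1}$.

Let $0<\lambda<\theta-1$. In $\lambda-s-U$, eliminate the first space of the row, and then the following ones two at a time, keeping the last. The successive diagonal entries are
\[
z_1=\lambda-\frac1\lambda,\qquad z_{j+1}=\lambda+\frac{z_j}{\tau_j^2-\lambda z_j}.
\]
If $z_j<\theta$, the denominator is positive and $z_{j+1}<\lambda+\frac1{\theta-\lambda}<\theta$. So all eliminations are legitimate, and we are left with
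\begin{equation}\label{eq:red}
(\lambda-s)e+z_h\Pi_{*,h}-U\quad\text{on }\ran E,
\end{equation}
where $z_h$ is an operator on $\ran\Pi_{*,h}$ with the eigenvalues just computed.

Let $\bar z_j$ be the value of $z_j$ when all $\tau_i$ equal $\theta$. The recursion shows that $\bar z_h$ is continuous and strictly increasing in $\lambda$, and that $\lambda\bar z_h$ has a negative limit as $\lambda\to0$. Splitting the path on $2L$ vertices into even and odd parts, we see that $\bar z_h=\pm\theta$ exactly when $\lambda=\eps_L(\theta)$. Since $\bar z_h<\theta$, it follows that $\bar z_h+\theta$ has the sign of $\lambda-\eps_L(\theta)$.

By induction, $z_j\ge\min(\bar z_j,0)$ for every $\tau$. So if $\lambda>\eps_L(\theta)$, the sum of the first two terms of (\ref{eq:red}) has norm less than $\theta$. As $|U|\ge\theta$ on $\ran E$, the operator (\ref{eq:red}) is invertible. This proves (2).

In case (3), $z=z_h$ is a scalar less than $-2$, and $U=2c$ on $\ran E$. Write $c=\left(\begin{smallmatrix}V&D\\D^*&V'\end{smallmatrix}\right)$ on $\ran e\oplus\ran\Pi_{*,h}$, so that $V=ece$. From $c^2=1$ we get $DD^*=1-V^2$ and $DV'=-VD$. The Schur complement of (\ref{eq:red}) on $\ran e$ is therefore
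\[
\lambda-s-2V-4(1-V^2)(z+2V)^{-1}=\lambda-s-g(V),\qquad g(t)=\frac{2zt+4}{z+2t}.
\]
Since $g^{-1}(\lambda\pm1)=\alpha_\pm$, Lemma~\ref{lem:schur}(2) gives (3).
\end{proof}

With $R(t)=(1+t)/(1-t)$, formula (\ref{eq:alpha}) reads $R(\alpha_\pm)=R(\frac{\lambda\pm1}2)R(-2/z_h)$. We have just seen that $z_h$ increases from $-\infty$ to $-2$ on $(0,\eps_L]$. Hence $\alpha_\pm$ increases from $\pm\frac12$ to $1$, as claimed in the introduction, and
\begin{equation}\label{eq:ratio}
R(\alpha_+)/R(\alpha_-)=(9-\lambda^2)/(1-\lambda^2)\ge9.
\end{equation}

Now let $\omega$, $r\ge1$ and $n$ be as in Theorem~\ref{thm:grig}. Fix a representation of $G_{\sigma^r\omega}$ which contains the regular representation and those of Lemma~\ref{lem:eigen}. We take $C$ and $X$ in this representation, and we write $(s_j,V_j)$ for the result of squaring $(C,X)$ $j$ times.

\begin{lem}\label{lem:power}
Let $1\le N\le n$ be finite. If $\alpha$ splits $\Theta_N\setminus\{0\}$, then $V_j-\alpha(s_j)$ is not invertible for any $j\ge0$.
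\end{lem}
\begin{proof}
For $j=0$ this is Proposition~\ref{prop:split}. For each $t\in\Theta_N$ and each $j$, there is a vector $\xi\ne0$ with $s_j\xi=\xi$ and $V_j\xi=t\xi$. Indeed, Lemma~\ref{lem:eigen} gives one for $j=0$, and we pass from $\xi$ to $(\xi\otimes\xi)\oplus(\xi\otimes\xi)$.

Write $\alpha_\pm=\mu\pm x$. On the vectors whose first tensor factor is $\xi$, the operator $V_{j+1}-\alpha(s_{j+1})$ is
\begin{equation}\label{eq:step}
\begin{pmatrix}V_j-\mu&-x\\-x&ts_j-\mu\end{pmatrix}.
\end{equation}
We may assume that $\mu,\alpha_\pm\notin\Theta_N$. The Schur complement of (\ref{eq:step}) is $V_j-\alpha^t(s_j)$, where
\[
\alpha^t_\pm=\mu+\frac{x^2}{\pm t-\mu}.
\]
By induction, it suffices to find $t$ such that $\alpha^t$ splits $\Theta_N\setminus\{0\}$.

A pair $\alpha$ splits $\{t,-t\}$ if and only if $D_t(\alpha):=(\alpha_+^2-t^2)(\alpha_-^2-t^2)\le0$. A direct computation gives
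\[
D_t(\alpha^t)=D_t(\alpha)\left(1+\frac{x^2}{t^2-\mu^2}\right)^2.
\]
So we are done if $\alpha$ splits $\{t,-t\}$ for some nonzero $t\in\Theta_N$.

Otherwise there are consecutive elements $0<t<t'$ of $\Theta_N$ such that $\pm t$ lie between $\alpha_-$ and $\alpha_+$, while $\pm t'$ do not. By symmetry we may assume $\mu\ge0$ and $x>0$, so that $t+\mu<x<t'-\mu$. The positive elements of $\Theta_N$ are the numbers $\sin(\pi i/2^{N+1})$, $1\le i\le 2^N$. Hence $t'\le2t$, and so $\mu<t$. If $x^2\ge(t-\mu)(t'-\mu)$, then $\alpha^{t'}_-<t\le\alpha^{t'}_+<t'$. If not, then $\alpha^t_-<t<\alpha^t_+<t'$. In both cases we have a pair which splits $\{t,t'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grig}(2) and (3)]
Apply the operation $\pi\mapsto\pi*\pi$ $r$ times to the representation fixed above. The result contains the regular representation of $G_\omega$, so it is faithful on $C^*(G_\omega)$. Lemma~\ref{lem:paths} applies to the triple $(a,c,2Q)$, with joint eigenvectors given by characters; we may assume that these are included in the fixed representation. By (\ref{eq:Y}), each squaring replaces $e$ by $(e\otimes e)\oplus(e\otimes e)$, starting from $Q$. Hence the compression of $(a,c)$ to $\ran e$ is unitarily equivalent to $(s_r,V_r)$.

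It follows that $\spec(\Delta)\cap(0,1)$ consists of $\eps_2,\dots,\eps_L$ and of those $\lambda\in(0,\eps_L)$ for which
\begin{equation}\label{eq:last}
V_r-\mu+xs_r,\qquad\text{where }\alpha_\pm(\lambda)=\mu\pm x,
\end{equation}
is not invertible. Put $I=[\alpha_-,\alpha_+]$. We have $-\frac12<\alpha_-<\alpha_+<1$ and $\alpha_+>\frac12$, so $\mu>0$.

Suppose first that $n<\infty$. If $\lambda>\lambda_-$, then $I$ misses $\Theta_n=\spec(V_r)$, and (\ref{eq:last}) is invertible. Let $\lambda\le\lambda_-$. For $0<\varphi\le\pi/4$ we have
\[
R(\cos\varphi)/R(\cos2\varphi)=(1+1/\cos\varphi)^2<9.
\]
By (\ref{eq:ratio}), $I$ contains $\cos(\pi/2^j)$ for some $1\le j\le n+1$. If it contains $0$, it also contains $\cos(3\pi/8)$. So for $n\ge2$ it contains a nonzero element of $\Theta_n$, and $\lambda\in\spec(\Delta)$ by Lemma~\ref{lem:power}. For $n=\infty$, the same argument with $\Theta_N$ and $N\to\infty$ gives all of $[0,\eps_L]$. This proves (2).

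Now let $n=1$ and $t=1/\sqrt2$. For $\lambda\in[\lambda_+,\lambda_-]$ we have $t\in I$, and Lemma~\ref{lem:power} applies. For $\lambda<\lambda_+$ we have $I\subset(-t,t)$. Put $\theta=t/x$ and $\Lambda=\{\theta,1/x\}$, so that $0<\mu/x<\theta-1$. We apply Lemma~\ref{lem:paths} a second time, to the triple $(C,\sgn X,|X|/x)$, with $\sgn0=1$. Its joint eigenvectors come from Lemma~\ref{lem:eigen}. By part (2), the operator (\ref{eq:last}) is invertible unless $\mu/x\in\Xi_L(\Lambda)$. The spectrum of $s_r+V_r/x$, that is, of $e(a+c/x)e$, is symmetric by twisting. So by part (1), the operator (\ref{eq:last}) is not invertible when $\mu/x=\eps(\tau)$ with $\tau\in\Lambda^{\ell-1}$ and $\ell\le L$.

It remains to treat $\mu/x<\eps_L(\theta)$. Apply the reduction (\ref{eq:step}) $r$ times with this $t$. Each new pair lies in the interval bounded by the previous one, so no pole occurs. We arrive at $X-\hat\alpha(C)$ with $\hat\alpha_\pm\in I$. The numbers $\hat\alpha_\pm$ vary continuously when we fix $x$ and move the centre $\mu'$ of the initial interval from $0$ to $\mu$. For $\mu'=0$ they are nonzero and of opposite signs.

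Suppose that one of them vanishes for some $\mu'$. Build the matrices (\ref{eq:step}) starting from the scalars $(s_0,V_0)=(\pm1,0)$, with the corresponding sign. The last of them is singular. This says that $\mu'$ is an eigenvalue of a path on $L$ vertices with edge weights $-x,t,\dots,t,-x$ and a loop of weight $\pm t$ at one end. Up to the signs of the edges, this path is $x$ times the even or odd part of the matrix $J(\theta,\dots,\theta)$ on $2L$ vertices. That contradicts $0\le\mu'/x<\eps_L(\theta)$.

Hence $\hat\alpha_\pm$ have opposite signs, and $\hat\alpha$ splits $\Theta_1$. By Proposition~\ref{prop:split}, the operator (\ref{eq:last}) is not invertible. This case includes all small $\lambda>0$, so $0\in\spec(\Delta)$ as well, and (3) is proved.
\end{proof}

\end{document}
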